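# A short proof of classical well-posedness for space-time fractional diffusion with a prescribed past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toniazzi proved that the space-time fractional diffusion equation on a bounded domain, with a source term and data prescribed at all negative times, has a unique classical solution, given by a stochastic formula. We prove this directly from the formula. Self-similarity of the subordinator removes the time variable from the random limit of integration, and one smoothing estimate then allows differentiation under the expectation. The equation follows from the Markov property, and uniqueness from the maximum principle. No weak solutions, generator cores, eigenfunction expansions or Mittag-Leffler functions are needed. The same proof works under weaker hypotheses.

## 1. The theorem

### Setting

Fix $\alpha\in(0,2)$, $\beta\in(0,1)$ and $T>0$. Let $\Omega\subset\mathbb R^d$ be a bounded open set satisfying the exterior cone condition at every boundary point, and put $Q=(0,T]\times\Omega$. Functions of $x\in\Omega$ are extended by zero outside $\Omega$. We write $L^2=L^2(\Omega)$, and $C_0$ for the continuous functions on $\mathbb R^d$ that vanish outside $\Omega$, with the supremum norm.

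Let $\nu(dr)=\beta\,\Gamma(1-\beta)^{-1}r^{-1-\beta}dr$ on $(0,\infty)$, and let $c^{-1}=\int_{\mathbb R^d}(1-\cos y_1)|y|^{-d-\alpha}dy$. Define
$$
Gu(t,x)=\int_0^\infty\big(u(t-r,x)-u(t,x)\big)\,\nu(dr)
+\frac c2\int_{\mathbb R^d}\frac{u(t,x+y)+u(t,x-y)-2u(t,x)}{|y|^{d+\alpha}}\,dy. \tag{1}
$$
Thus $G=-D^\beta_\infty+\Delta^{\alpha/2}_\Omega$, where $D_\infty^\beta$ is the Marchaud derivative and $\Delta_\Omega^{\alpha/2}$ is the restricted fractional Laplacian. The problem is
$$
Gu=-g\ \text{ in }Q,\qquad u=\phi\ \text{ for }t\le0,\qquad u=0\ \text{ for }x\notin\Omega. \tag{2}
$$
As in [T], a *classical solution* is a bounded continuous function on $(-\infty,T]\times\mathbb R^d$ that belongs to $C^{1,2}((0,T)\times\Omega)$, satisfies (2) pointwise, and obeys $|\partial_tu(t,x)|\le Ct^{-\gamma}$ on $Q$ for some $C>0$ and $\gamma\in(0,1)$.

Let $X$ be the isotropic $\alpha$-stable process with symbol $|\xi|^\alpha$, started at $x$ under $\mathbf E_x$. Let $S$ be an independent subordinator with $\mathbf Ee^{-\lambda S_s}=e^{-s\lambda^\beta}$; its Lévy measure is $\nu$. Put
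$$
\tau_t=\inf\{s\ge0:S_s\ge t\},\qquad \zeta=\inf\{s\ge0:X_s\notin\Omega\}.
$$
The candidate solution is
$$
u(t,x)=\mathbf E_x\big[\phi(t-S_{\tau_t},X_{\tau_t});\ \tau_t<\zeta\big]
+\mathbf E_x\int_0^{\tau_t\wedge\zeta}g(t-S_s,X_s)\,ds. \tag{3}
$$
By definition it equals $\phi$ for $t\le0$ and vanishes for $x\notin\Omega$.

Let $P_sv(x)=\mathbf E_x[v(X_s);\,s<\zeta]$ be the killed semigroup. On $L^2$ we have $P_s=e^{-sA}$ with $A\ge0$ self-adjoint. Set
$$
H_k=\operatorname{Dom}(A^k),\qquad \|v\|_{H_k}=\|(1+A)^kv\|_2 .
$$
This is the space $\operatorname{Dom}(\mathcal L_{\Omega,2}^k)$ of [T], with an equivalent norm. Finally, put
$$
\phi_0=\phi(0,\cdot),\qquad f_\phi(t,x)=\int_t^\infty\big(\phi(t-r,x)-\phi_0(x)\big)\,\nu(dr),\qquad f=g+f_\phi .
$$

### Previous results

**Theorem A** (Toniazzi [T, Theorem 5.6]). *Let $k>-1+(3d+4)/(2\alpha)$. Suppose that:*

- *$\phi$ and $\partial_t\phi$ are bounded and continuous on $(-\infty,0]\times\overline\Omega$ and vanish on $\partial\Omega$, and $\phi_0\in H_k$;*
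- *$f_\phi$, $g$, $\partial_tf_\phi$ and $\partial_tg$ are continuous on $[0,T]\times\overline\Omega$, vanish on $\partial\Omega$, and are bounded in $H_k$ uniformly in $t$.*

*Then (3) is the unique classical solution of (2).*

For $g=0$ and $\phi$ independent of $t$, existence and the representation are due to Chen, Meerschaert and Nane [CMN, Theorem 5.1], under the same condition on $k$. The proof in [T] extends their eigenfunction argument and combines it with a theory of weak solutions.

Later work treats more general time kernels with other notions of solution. Du, Toniazzi and Zhou [DTZ] obtain weak solutions with a prescribed past. Chen, Kim, Kumagai and Wang [CKKW] treat inhomogeneous Caputo-type equations for abstract generators. I know of no proof of Theorem A other than the original one.

### What is new

The main contribution is the proof in Sections 2 and 3. It gives the following stronger statement.

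**Theorem 1.** *Let $k>-1+(d+4)/(2\alpha)$. Let $\phi$ be bounded and continuous on $(-\infty,0]\times\overline\Omega$ and vanish on $\partial\Omega$, with $\phi_0\in H_k$. Let $g$ be bounded and continuous on $Q$. Suppose that $f=g+f_\phi$ belongs to $C^1((0,T];C_0)$ and that*
$$
\sup_{0<t\le T}\big(\|f(t)\|_\infty+\|f(t)\|_{H_k}+t\,\|f'(t)\|_\infty\big)<\infty. \tag{4}
$$
*Then (3) is the unique classical solution of (2).*

Theorem 1 contains Theorem A. Indeed, under the hypotheses of Theorem A, uniform continuity gives $f\in C^1([0,T];C_0)$, and $f$ is bounded in $H_k$, so (4) holds.

### Background used

Besides the spectral theorem, we use the following standard facts. None concerns time-fractional equations.

**(F1)** $(P_s)$ is a strongly continuous contraction semigroup on $C_0$ ([CS, Theorems 2.2 and 2.3]; see also [CMN, §4]). This is the only use of the cone condition.

**(F2)** Let $p_s$ be the density of $X_s-X_0$. Then $P_s$ has a symmetric kernel, given for $x,y\in\Omega$ by Hunt's formula [BGR, §2]:
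$$
p_s^\Omega(x,y)=p^\Omega_s(y,x)=p_s(x-y)-\mathbf E_y\big[p_{s-\zeta}(x-X_\zeta);\ \zeta<s\big].
$$

**(F3)** The compensation formula [B, §O.5]: for nonnegative predictable $H$,
$$
\mathbf E\sum_{s:\,\Delta S_s>0}H(s,\Delta S_s)=\mathbf E\int_0^\infty\!\!\int_0^\infty H(s,r)\,\nu(dr)\,ds .
$$

**(F4)** The Lévy process $Z_s=(t-S_s,X_s)$, started at $z=(t,x)$, is strong Markov and satisfies Dynkin's formula
$$
\mathbf E_zw(Z_\rho)-w(z)=\mathbf E_z\int_0^\rho Gw(Z_s)\,ds .
$$
Here $\rho$ is a stopping time with finite mean, and $w$ is smooth on $\mathbb R^{1+d}$ and bounded together with each of its derivatives. This follows from Itô's formula [A, Chapter 4].

## 2. A smoothing estimate

Put $m=(d+4)/(2\alpha)$, so that $m>1$. Decreasing $k$ weakens the hypotheses of Theorem 1. We may therefore assume that
$$
0<m-1<k<m,\qquad\text{and we set}\qquad\theta=m-k\in(0,1).
$$

**Lemma 2.** *Let $K\subset\Omega$ be a closed ball. For $s>0$, the operator $P_s$ is bounded from $L^2$ to $C_0$ and from $L^2$ to $C^2(K)$. The map $s\mapsto P_s$ is continuously differentiable in both operator norms. Writing $P_s'$ for its derivative, we have*
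$$
\|P_sv\|_{C^2(K)}+\|P_s'v\|_\infty\le C(1+s^{-\theta})\|v\|_{H_k},\qquad s>0,\ v\in H_k. \tag{5}
$$

*Proof.* For each multi-index $j$,
$$
\|\partial^jp_s\|_2=C_j\,s^{-(d+2|j|)/(2\alpha)},\qquad \sup_{s>0}|\partial^jp_s(x)|\le C_j'\,|x|^{-d-|j|}. \tag{6}
$$
The equality follows from Plancherel's theorem and $\widehat p_s(\xi)=e^{-s|\xi|^\alpha}$. The inequality holds for the Gaussian kernels $q_r(x)=r^{-d/2}q_1(x/\sqrt r)$, uniformly in $r$, because $q_1$ is a Schwartz function. It passes to $p_s$, which by subordination is an average of these kernels.

Let $w\in L^2$. Since $|P_sw|\le p_s*|w|$, the Cauchy–Schwarz inequality gives
$$
\|P_sw\|_\infty\le Cs^{-d/(2\alpha)}\|w\|_2 .
$$
As $C_0$ is dense in $L^2$, (F1) shows that $P_sw\in C_0$.

For the space derivatives we use the symmetry in Hunt's formula, as in [CMN]. For $x\in\Omega$,
$$
P_sw(x)=p_s*w(x)-\int_\Omega\mathbf E_y\big[p_{s-\zeta}(x-X_\zeta);\ \zeta<s\big]\,w(y)\,dy .
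$$
For $x$ near $K$, the distance $|x-X_\zeta|$ is bounded below, because $X_\zeta\notin\Omega$. By (6) we may differentiate both terms under the integral, which gives
$$
\|P_sw\|_{C^2(K)}\le C(1+s^{-m})\|w\|_2+C\|w\|_1\le C(1+s^{-m})\|w\|_2 .
$$

By the spectral theorem, $s\mapsto P_s$ is $C^1$ on $(0,\infty)$ in the operator norm of $L^2$, and $\|AP_sw\|_2\le s^{-1}\|w\|_2$. The factorisation $P_s=P_\varepsilon P_{s-\varepsilon}$ now gives the asserted differentiability. Moreover,
$$
\|P_s'w\|_\infty=\|P_{s/2}\,AP_{s/2}w\|_\infty\le Cs^{-1-d/(2\alpha)}\|w\|_2\le C(1+s^{-m})\|w\|_2 ,
$$
since $1+d/(2\alpha)\le m$.

Finally, let $v\in H_k$ and $w=(1+A)^kv$. By the spectral theorem,
$$
v=\frac1{\Gamma(k)}\int_0^\infty r^{k-1}e^{-r}P_rw\,dr\quad\text{in }L^2 .
$$
Apply $P_s$ and $P_s'$, and use the last two bounds at time $s+r$. The left side of (5) is then at most
$$
C\|w\|_2\int_0^\infty r^{k-1}e^{-r}\big(1+(s+r)^{-m}\big)\,dr
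\le C\|w\|_2\Big(\Gamma(k)+s^{k-m}\int_0^\infty\frac{r^{k-1}\,dr}{(1+r)^m}\Big).
$$
The last integral is finite because $0<k<m$. ∎

## 3. Proof of Theorem 1

Let $u$ be defined by (3), and write $u(t)=u(t,\cdot)$.

### Step 1. The past acts as a source

We claim that, for $0<t\le T$,
$$
u(t)=\mathbf E\Big[P_{\tau_t}\phi_0+\int_0^{\tau_t}P_sf(t-S_s)\,ds\Big]. \tag{7}
$$
Condition on the path of $X$, and put
$$
F(s,a)=\big(\phi(a\wedge0,X_s)-\phi_0(X_s)\big)\mathbf 1_{\{s<\zeta\}} .
$$
This function is bounded and vanishes for $a\ge0$. We have $t-S_s>0$ for $s<\tau_t$, and $t-S_{\tau_t}=0$ unless $S$ jumps at $\tau_t$. Hence
$$
F(\tau_t,t-S_{\tau_t})=\sum_{s:\,\Delta S_s>0}\mathbf 1_{\{s\le\tau_t\}}F(s,t-S_{s-}-\Delta S_s),
$$
and the sum has at most one nonzero term. Apply (F3) to the positive and negative parts of $F$, and then average over $X$. Since $\int_0^\infty F(s,a-r)\,\nu(dr)=f_\phi(a,X_s)\mathbf 1_{\{s<\zeta\}}$ for $a>0$, we obtain
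$$
\mathbf E_x\big[\phi(t-S_{\tau_t},X_{\tau_t})-\phi_0(X_{\tau_t});\ \tau_t<\zeta\big]
=\mathbf E_x\int_0^{\tau_t\wedge\zeta}f_\phi(t-S_s,X_s)\,ds .
$$
Substituting this in (3) and conditioning on $S$ gives (7).

### Step 2. Regularity, by scaling

Write $\tau=\tau_1$. Markov's inequality and $\mathbf Ee^{-S_s}=e^{-s}$ give
$$
\mathbf P(\tau>s)\le\mathbf P(S_s\le1)\le e^{1-s},\qquad
\mathbf P(\tau\le s)\le\mathbf P(S_s\ge1)\le\frac{1-e^{-s}}{1-e^{-1}}\le2s .
$$
Therefore
$$
\mathbf E\tau^p<\infty\qquad\text{for every }p>-1. \tag{8}
$$

The process $(tS_{s/t^\beta})_{s\ge0}$ has the same law as $S$, and it passes the level $t$ at time $t^\beta\tau$. In particular $\mathbf E\tau_t<\infty$, so (3) and (7) converge absolutely. Using this process in place of $S$ in (7), we get
$$
u(t)=\mathbf E\Big[a_\tau(t)+\int_0^\tau b_{s,\,1-S_s}(t)\,ds\Big], \tag{9}
$$
where, for $s>0$ and $0<y\le1$,
$$
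a_s(t)=P_{t^\beta s}\phi_0,\qquad b_{s,y}(t)=t^\beta P_{t^\beta s}f(ty).
$$
The variable $t$ now occurs only in these two deterministic functions.

By Lemma 2, both are $C^1$ on $(0,T]$ with values in $C_0$, and continuous with values in $C^2(K)$ for every closed ball $K\subset\Omega$. With $r=t^\beta s$, the chain rule gives
$$
t\,a_s'(t)=\beta rP_r'\phi_0,\qquad
t\,b_{s,y}'(t)=t^\beta\big[\beta P_rf(ty)+\beta rP_r'f(ty)+ty\,P_rf'(ty)\big].
$$
Put $\delta=\beta(1-\theta)\in(0,1)$. For $t\le T$ we have $r(1+r^{-\theta})\le Ct^\delta(1+s)$ and $t^\beta\le Ct^\delta$. So (4) and (5) yield
$$
\begin{aligned}
\|a_s'(t)\|_\infty+\|b_{s,y}'(t)\|_\infty&\le Ct^{\delta-1}(1+s),\\
\|a_s(t)\|_{C^2(K)}+\|b_{s,y}(t)\|_{C^2(K)}&\le Ct^{-\beta\theta}(1+s^{-\theta}),
\end{aligned}
$$
with constants independent of $t$, $s$ and $y$.

By (8), these bounds are integrable in (9), locally uniformly in $t\in(0,T]$. Dominated convergence gives
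$$
u\in C^1((0,T];C_0)\cap C((0,T];C^2(K)),\qquad\|\partial_tu(t)\|_\infty\le Ct^{\delta-1}.
$$
Also $\|b_{s,y}(t)\|_\infty\le Ct^\beta$, and by (F1), $a_s(t)\to\phi_0$ boundedly in $C_0$ as $t\downarrow0$. Hence $u(t)\to\phi_0$ uniformly.

Thus $u$ is bounded and continuous on $(-\infty,T]\times\mathbb R^d$. It has all the regularity required of a classical solution, with $\gamma=1-\delta$.

### Step 3. The equation

By Step 2, for $(t,x)$ in a compact subset of $Q$, the two differences in (1) are bounded by $C(1\wedge r)$ and $C(1\wedge|y|^2)$ respectively. By dominated convergence, $Gu$ is well defined and continuous on $Q$.

Fix $z=(t,x)\in(0,T)\times\Omega$. Let $V$ be an open ball centred at $z$ with $\overline V\subset(0,T)\times\Omega$, and let $\rho$ be the exit time of $Z$ from $V$. The exit time of $Z$ from $Q$ is $\sigma=\tau_t\wedge\zeta$, so $0<\rho\le\sigma\le\tau_t$. Since $u$ equals the prescribed data outside $Q$, formula (3) reads
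$$
u(z)=\mathbf E_z\Big[u(Z_\sigma)+\int_0^\sigma g(Z_s)\,ds\Big],
$$
and the same holds at every starting point in $(-\infty,T]\times\mathbb R^d$. The strong Markov property at $\rho$ gives
$$
\mathbf E_zu(Z_\rho)-u(z)=-\mathbf E_z\int_0^\rho g(Z_s)\,ds. \tag{10}
$$

Extend $u$ by $u(t)=u(T)$ for $t>T$, and let $u_\varepsilon=\eta_\varepsilon*u$ be a standard mollification in $\mathbb R^{1+d}$. Then $u_\varepsilon\to u$ boundedly and pointwise. For small $\varepsilon$, Fubini's theorem gives $Gu_\varepsilon=\eta_\varepsilon*Gu$ on $V$, so $Gu_\varepsilon\to Gu$ uniformly on $V$. Apply (F4) to $u_\varepsilon$, let $\varepsilon\downarrow0$, and compare with (10):
$$
\mathbf E_z\int_0^\rho(Gu+g)(Z_s)\,ds=0 .
$$
If $(Gu+g)(z)\ne0$, we could choose $V$ so that $Gu+g$ has a strict constant sign on $V$, contradicting this identity. Hence $Gu=-g$ on $(0,T)\times\Omega$, and on $Q$ by continuity. So $u$ is a classical solution.

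### Step 4. Uniqueness

Let $w$ be the difference of two classical solutions. It is continuous, and vanishes for $t\le0$ and for $x\notin\Omega$. Let $0<T'<T$, and suppose that $w$ is positive somewhere in $(-\infty,T']\times\mathbb R^d$. Then its maximum over this set is attained at some $(t,x)\in(0,T']\times\Omega$.

At that point both integrands in (1) are nonpositive, and the first equals $-w(t,x)$ for $r\ge t$. Therefore
$$
0=Gw(t,x)\le-w(t,x)\,\nu([t,\infty))<0,
$$
a contradiction. The same argument applies to $-w$. So $w=0$ for $t<T$, and at $t=T$ by continuity. ∎

## 4. Comparison and credit

**The two proofs.** The table shows what each part of the argument replaces.

| Task | In [T] | Here |
|---|---|---|
| Rewriting the past as a source | Dynkin's formula on a generator domain, followed by successive approximations of $\phi$ | The compensation formula |
| Regularity | Eigenfunction series, eigenvalue asymptotics, bounds on eigenfunctions and Mittag-Leffler functions, and scalar fractional differential equations; the homogeneous part is imported from [CMN] | Lemma 2 and the chain rule in (9) |
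| The equation | Three product semigroups and their cores, then solutions in the generator domain, generalised solutions, weak solutions and duality | Dynkin's formula on a small ball |
| Uniqueness | Spectral projection, approximation of eigenfunctions, and scalar uniqueness | The sign of (1) at a maximum |

The heat kernel derivative bounds on which [T] relies through [CMN] are replaced by Lemma 2, which is proved here in full.

**The hypotheses.** Theorem 1 lowers the threshold for $k$ by $d/\alpha$ and requires no $H_k$ bound on time derivatives. It also removes a compatibility condition implicit in Theorem A. If $\phi$ and $\partial_t\phi$ are bounded and continuous, then for $t>0$
$$
\partial_tf_\phi(t,x)=\int_t^\infty(\partial_t\phi)(t-r,x)\,\nu(dr)=t^{-\beta}\int_1^\infty(\partial_t\phi)(t-tr,x)\,\nu(dr).
$$
Hence $t^\beta\partial_tf_\phi(t,x)\to\partial_t\phi(0,x)/\Gamma(1-\beta)$ as $t\downarrow0$. Theorem A requires $\partial_tf_\phi$ to be bounded, and so forces $\partial_t\phi(0,\cdot)=0$. In contrast, $t\,\partial_tf_\phi$ is automatically bounded. For example, if $\psi$ is an eigenfunction of $A$, the data $\phi(t,x)=e^t\psi(x)$ and $g=0$ are covered by Theorem 1 but not by Theorem A.

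**Credit.** Formula (3) and the function $f_\phi$ are Toniazzi's. He also describes (2) formally as an exterior value problem for the space-time process, and notes the link with the Ikeda–Watanabe formula, of which Step 1 is a version. The use of the symmetric Hunt formula for interior derivatives comes from [CMN]. For $f=0$, formula (9) is the subordination formula of Baeumer and Meerschaert [BM]. Step 3 is Dynkin's characteristic operator argument [D]. Step 4 is the usual maximum principle, used for time-fractional equations by Luchko [L].

The simplification comes from rescaling the source term as well, and differentiating (9) with the integrable bound (5). Regularity is then known before the equation is considered, so no intermediate notion of solution is needed.

## References

[A] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

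[BGR] K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, *Ann. Probab.* 38 (2010), 1901–1923.

[BM] B. Baeumer and M. M. Meerschaert, Stochastic solutions for fractional Cauchy problems, *Fract. Calc. Appl. Anal.* 4 (2001), 481–500.

[CKKW] Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang, Time fractional Poisson equations: representations and estimates, *J. Funct. Anal.* 278 (2020); arXiv:1812.04902.

[CMN] Z.-Q. Chen, M. M. Meerschaert and E. Nane, Space-time fractional diffusion on bounded domains, *J. Math. Anal. Appl.* 393 (2012), 479–488; arXiv:1109.2881.

[CS] Z.-Q. Chen and R. Song, Intrinsic ultracontractivity and conditional gauge for symmetric stable processes, *J. Funct. Anal.* 150 (1997), 204–239.

[D] E. B. Dynkin, *Markov Processes*, Vol. I, Springer, 1965.

[DTZ] Q. Du, L. Toniazzi and Z. Zhou, Stochastic representation of solution to nonlocal-in-time diffusion, *Stochastic Process. Appl.* 130 (2020); arXiv:1810.08788.

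[L] Y. Luchko, Maximum principle for the generalized time-fractional diffusion equation, *J. Math. Anal. Appl.* 351 (2009), 218–223.

[T] L. Toniazzi, Stochastic solutions for space-time fractional evolution equations on bounded domain, arXiv:1805.02464 (2018).
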